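# Exact Boundary Energy of One-Dimensional Bosons between Repulsive or Attractive Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lieb-Liniger gas in a box whose walls impose Robin boundary conditions. Its boundary energy was found for hard walls by Reichert, Astrakharchik, Petković, and Ristivojevic. We obtain it for walls of any strength and either sign, at any repulsion between the bosons. It is governed by one analytic function of the wall strength, although an attractive wall binds a number of bosons that changes in steps. We prove the result, together with its $1/L$ correction, from the finite system and without a string hypothesis. The proof uses an exact identity between ground-state energies at different particle numbers. We also derive a differential equation for the governing function. Given the known bulk equation of state, it yields four orders of the weak-coupling expansion for all walls, with an error bound.

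---

Box traps have made uniform quantum gases with sharp edges available in the laboratory [1]. An edge need not act as a hard wall. At low energies a short-range wall potential imposes the condition $\psi'=h\psi$, where $-1/h$ is its scattering length. The hard wall is the single point $h=\infty$ of this family. For $h<0$ the wall attracts the particles and binds some of them.

For bosons with contact repulsion [2], Gaudin solved the hard-wall box by the Bethe ansatz [3], and Batchelor *et al.* studied its limiting regimes [4]. Reichert *et al.* [5] corrected Gaudin's expression for the boundary energy $E_B$, the part of the ground-state energy that is of order one in the system size. They derived an integral equation for it and found two terms at weak interaction. The recent review [6] returns to the hard-wall problem.

The model remains integrable for finite $h$ [7]. Bound states at a wall correspond to boundary strings of imaginary quasimomenta. They have been classified for attractive bosons on a half-line [8]. In the XXZ chain, Kapustin and Skorik found that the surface energy is analytic in the boundary field even where such strings appear [9]. We are not aware of a corresponding result for the repulsive gas at finite density. The main difficulty in proving one is to decide which complex solution of the Bethe equations is the ground state.

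In this Letter, we solve this problem for every pair of walls. We obtain the boundary energy and the finite-size correction with a proven remainder, and recover the formula of Ref. [5] as a limit. We then derive an exact differential equation and use it at weak interaction.

We set $\hbar=1$, take the boson mass to be $1/2$, and consider

$$H=-\sum_{j=1}^N\partial_j^2+c\sum_{j\ne l}\delta(x_j-x_l),\qquad c>0,\tag{1}$$

with $\partial_j\psi=h_1\psi$ at $x_j=0$ and $\partial_j\psi=-h_2\psi$ at $x_j=L$. Here $-\infty<h_b\le\infty$ for $b=1,2$. We write $E_N(h_1,h_2)$ for the ground-state energy, $n=N/L$, and $\gamma=c/n$. The thermodynamic limit is taken at fixed $c,h_1,h_2$, with $n$ in a compact subset of $(0,\infty)$.

The Bethe equations for a state of energy $\sum_jk_j^2$ are

$$e^{2ik_jL}\prod_{b}(k_j-ih_b)\prod_{l\ne j}\big[(k_j-ic)^2-k_l^2\big]=\prod_{b}(k_j+ih_b)\prod_{l\ne j}\big[(k_j+ic)^2-k_l^2\big].\tag{2}$$

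On the lines $h_1+h_2=-(m-1)c$, with integer $1\le m\le N$, they admit a string of $m$ roots that is exact at every $L$. In the Supplemental Material we show that it belongs to the ground state. On these lines, at every $L$, we therefore have

$$E_N(h_1,h_2)=-\sum_{j=0}^{m-1}(h_1+jc)^2+E_{N-m}(h_1+mc,\,h_2+mc),\tag{3}$$

where $E_0=0$.

Equation (3) serves as the starting point for identifying the ground state at all other wall strengths. Let $m_b$ be the smallest nonnegative integer for which $s_b=h_b+m_bc\ge0$, and let $M=N-m_1-m_2$. Define $T_y(k)=\arctan(k/y)$, with $T_0=\pi/2$ and $T_\infty=0$. We prove in the Supplemental Material that

$$E_N=-\sum_{b}\sum_{j=0}^{m_b-1}(h_b+jc)^2+\sum_{j=1}^Mk_j^2+O(L^{-2}),\tag{4}$$

where the $k_j$ are the unique real solution of

$$Lk_j+\sum_{l\ne j}\big[T_c(k_j-k_l)+T_c(k_j+k_l)\big]+\varphi_1(k_j)+\varphi_2(k_j)=\pi j,\tag{5}$$

$$\varphi_b=\begin{cases}T_{h_b},&h_b\ge0,\\ T_{c-h_b}+T_{s_b}-T_{c-s_b},&h_b<0.\end{cases}\tag{6}$$

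Thus wall $b$ carries a string of $m_b$ bosons, which changes the phase shift of the remaining ones.

To pass to the thermodynamic limit, let $p_y(k)=y/[\pi(k^2+y^2)]$. For a given $f$, define $g$ on the whole real axis by

$$g(k)-\int_{-Q}^Qp_c(k-k')\,g(k')\,dk'=f(k).\tag{7}$$

For $f=1$ the solution is $2\pi\rho$, where $\rho$ is Lieb's density of quasimomenta. For $f=\mu-k^2$ we denote it by $a$, which is minus the dressed energy. The conditions $n=\int_{-Q}^Q\rho\,dk$ and $a(\pm Q)=0$ fix $Q$ and the chemical potential $\mu$.

We use the following standard facts [10]. One has $a>0$ on $(-Q,Q)$ and $\partial_\mu a=2\pi\rho$. The pressure is $P=\int_{-Q}^Qa\,dk/2\pi$, and the bulk energy per particle is $\epsilon_0=\mu-P/n$. The sound velocity and the Luttinger parameter are $v=-a'(Q)/[2\pi\rho(Q)]$ and $K=[2\pi\rho(Q)]^2$.

We evaluate the sum in Eq. (4) with a counting function, as is customary for spin chains [11]. Let $\ell$ be the number of walls with $s_b=0$. Then $\Phi=\varphi_1+\varphi_2-T_{c/2}-\ell\pi/2$ is smooth and odd. The function

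$$z(k)=\frac1\pi\Big\{Lk+\sum_{l=1}^M\big[T_c(k-k_l)+T_c(k+k_l)\big]+\Phi(k)\Big\}\tag{8}$$

satisfies $z(k_j)=j-\ell/2$. It is odd, each of its derivatives is $O(L)$, and $z'\ge L/2\pi$ for large $L$. Hence the point $\Lambda$ defined by $z(\Lambda)=M+(1-\ell)/2$ stays bounded.

For smooth even $g$, the $r$th derivative of $g$ with respect to $z$ is $O(L^{-r})$ on $[-\Lambda,\Lambda]$. The midpoint Euler-Maclaurin formula on this interval gives

$$\sum_jg(k_j)=\int_0^\Lambda g\,dz-\frac{1-\ell}{2}g(0)-\frac{g'(\Lambda)}{24z'(\Lambda)}+O(L^{-3}).\tag{9}$$

Now sum Eq. (7) over the $k_j$. By Eq. (8), the kernel term equals $\int_0^Qg\,[z'-(L+\Phi')/\pi]\,dk$. The integral of $g\,dz$ over the Fermi sea then cancels, leaving

$$\sum_jf(k_j)=\frac L\pi\int_0^Qg\,dk+B[g]+\int_Q^\Lambda g\,dz-\frac{g'(\Lambda)}{24z'(\Lambda)}+O(L^{-3}),\tag{10}$$

$$B[g]=\frac1\pi\int_0^Qg\,\Phi'\,dk-\frac{1-\ell}2g(0).$$

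For $f=1$, Eq. (10) reads $2\pi\int_Q^\Lambda\rho\,dz=-\nu+O(1/L)$, where $\nu=m_1+m_2+B[2\pi\rho]$. Since $\rho\ge1/2\pi$, it follows that

$$\Lambda-Q=O(1/L),\qquad z(\Lambda)-z(Q)=-\nu/\sqrt K+O(1/L).$$

Next, apply Eq. (9) to the sum in $z'$. This shows that $z'$ solves Eq. (7) with $f=L/\pi+O(1)$. The kernel has norm $(2/\pi)\arctan(Q/c)<1$ on bounded functions, so $z'=2L\rho+O(1)$.

Finally, take $f=\mu-k^2$ in Eq. (10) and use $a(Q)=0$. Together with Eq. (4), this yields

$$E_N=N\epsilon_0+E_B+\frac{\pi v}{L}\left(\frac{\nu^2}{2K}-\frac1{24}\right)+O(L^{-2}),\tag{11}$$

$$E_B=-B[a]-\sum_b\sum_{j=0}^{m_b-1}\big[\mu+(h_b+jc)^2\big].\tag{12}$$

Differentiation of Eq. (12) shows that $\nu=-\partial_\mu E_B$, so $\nu$ is the excess number of bosons at the walls. The $1/L$ term has the form predicted by conformal invariance [12].

Equation (12) appears to change its form whenever a string gains a particle. To see that it does not, introduce

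$$u(y)=\int_{-Q}^Qp_y(k)\,a(k)\,dk,\qquad y>0,\tag{13}$$

with the limits $u(0)=a(0)$ and $u(\infty)=0$. By Eq. (7), $a$ is analytic for $|\mathrm{Im}\,k|<c$. When $y$ is continued through zero, the two poles of $p_y$ cross the contour, which gives $u(y)+u(-y)=2a(iy)$. Evaluating Eq. (7) at $k=iy$, we find

$$u(y)+u(-y)=2(\mu+y^2)+u(c+y)+u(c-y).\tag{14}$$

If $u$ is analytic for $y>-y_0$, Eq. (14) continues it to $y>-y_0-c$. Hence $u$ is analytic on the whole real axis. Iterating Eq. (14) $m_b$ times, we obtain for $h_b<0$

$$u(h_b)=2\sum_{j=0}^{m_b-1}\big[\mu+(h_b+jc)^2\big]+u(c-h_b)+u(s_b)-u(c-s_b).\tag{15}$$

Each term $T_y$ in the phase contributes $u(y)/2$ to $B[a]$. Comparison of Eq. (15) with Eqs. (6) and (12) therefore gives

$$\boxed{\,E_B(h_1,h_2)=\tfrac12\big[u(0)+u(c/2)-u(h_1)-u(h_2)\big].\,}\tag{16}$$

Equations (11) and (16) are our main result. They hold for all $c>0$ and all $h_1,h_2\in(-\infty,\infty]$, and they require only the bulk function $a$.

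For hard walls, $E_B=[u(0)+u(c/2)]/2$. An integration by parts turns this into the formula of Ref. [5], whose function $\sigma$ is $-a'$. Gaudin's expression, identified in Ref. [5] with the type-II excitation of momentum $\pi n$, is $u(0)$. By Eq. (16) it equals $E_B(\infty,\infty)-E_B(0,0)$, the exact energy difference between Dirichlet and Neumann walls.

Equation (16) also determines a local observable. The density at the left wall is $\partial E_N/\partial h_1$, and $E_N$ is concave in $h_1$. Derivatives of concave functions converge when the limit is differentiable, so this density tends to $-u'(h_1)/2$. It is analytic in $h_1$, and no boundary transition occurs at finite bulk density. The steps survive only as $\mu\to0$. In that limit, Eq. (15) gives $\nu\to m_1+m_2-1/2$ when $s_1,s_2\ne0$.

The dependences on density and on wall strength are linked. We show in the Supplemental Material that

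$$v^2\,\partial_\mu^2u-2\,\partial_\mu u+\partial_y^2u=0.\tag{17}$$

This is a counterpart of the equations for $\rho$ and its moments found in Ref. [13]. Because it is elliptic, it obeys a maximum principle. This allows us to control the weak-coupling limit without resolving the edges of the Fermi sea.

Our one additional input is the published bulk series [14]

$$\frac{\epsilon_0}{n^2}=\gamma-\frac{4\gamma^{3/2}}{3\pi}+e_2\gamma^2+e_3\gamma^{5/2}+O(\gamma^3),\qquad e_2=\frac16-\frac1{\pi^2},\quad e_3=\frac{3\zeta(3)-4}{8\pi^3},\tag{18}$$

which we use together with its first two derivatives. Equations (3)–(17) do not depend on it. With $q=\sqrt{2\mu}$, we obtain

$$u(y)=\frac{(q^2+y^2)^{3/2}-y^3-3\mu y}{3c}+u_1+cu_2+c^2u_3+O(n^2\gamma^{9/4}),\tag{19}$$

uniformly for $y\ge0$. The functions $u_r$ are given explicitly in Eq. (S8). Through Eqs. (15) and (16), this fixes $E_B$ to the same accuracy for all walls. For hard walls,

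$$\frac{E_B}{n^2}=\frac83\sqrt\gamma-\frac\gamma2+\left(\frac1{2\pi}-\frac1{\pi^2}-\frac1{24}\right)\gamma^{3/2}+\left(\frac1{48}-\frac1{24\pi}+\frac1{4\pi^2}-\frac{8+3\zeta(3)}{12\pi^3}\right)\gamma^2+O(\gamma^{9/4}).\tag{20}$$

The first two terms agree with Ref. [5]. We have not compared the others with the evaluation in Sec. 9 of Ref. [6], and claim no priority for hard-wall coefficients that may appear there.

The remainder in Eq. (11) is controlled at fixed $\gamma$. It does not cover the regime $\gamma\lesssim1/N^2$, in which the box is shorter than the healing length. Equation (3) holds in that regime as well.

In conclusion, we have determined the ground-state energy of the repulsive Lieb-Liniger gas between arbitrary Robin walls through order $1/L$. Hard, reflecting, and binding walls are all described by one analytic function. Its functional equation (14) accounts for the bound bosons, and its differential equation (17) ties it to the bulk sound velocity.

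---

# Supplemental Material

## S1. Bethe ansatz equations

We take $h_1,h_2$ finite until the end of Sec. S2.

### Eigenfunctions

In the sector $0<x_1<\dots<x_N<L$, the interaction imposes $(\partial_{j+1}-\partial_j)\psi=c\psi$ at $x_{j+1}=x_j$. Suppose that the $k_j^2$ are distinct and nonzero, and set

$$\psi=\sum_pA(p)\,e^{ip\cdot x},\qquad A(p)=\prod_j\Big(1-\frac{ih_1}{p_j}\Big)\prod_{j<l}\Big(1-\frac{ic}{p_l-p_j}\Big)\Big(1-\frac{ic}{p_l+p_j}\Big).\tag{S1}$$

The sum runs over all signed permutations $p$ of $(k_1,\dots,k_N)$.

The contact condition follows by pairing terms related by $p_j\leftrightarrow p_{j+1}$, and the left boundary condition by pairing $p_1\to-p_1$. Pairing $p_N\to-p_N$ shows that Eq. (2) implies the right boundary condition.

The function $\psi$ never vanishes identically (cf. Ref. [15]). To see this, let $\Delta=\prod_jp_j\prod_{j<l}(p_l^2-p_j^2)$. Then $\Delta A$ is a polynomial whose top-degree part is $\Delta$. Every polynomial antisymmetric under signed permutations is divisible by $\Delta$, so $\psi(0)=\sum_pA(p)=2^NN!$. Hence every such solution of Eq. (2) gives an eigenvalue $\sum_jk_j^2$.

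### Real and imaginary quasimomenta

Consider real roots $k_j$ together with imaginary roots $i\kappa_\alpha$. For real $y\ne0$ we have $(k+iy)/(k-iy)=-e^{-2iT_y(k)}$. The real roots therefore satisfy Eq. (2) if they solve Eq. (5) with $\varphi_1+\varphi_2$ replaced by

$$\varphi=T_{h_1}+T_{h_2}+\sum_\alpha\big(T_{c+\kappa_\alpha}+T_{c-\kappa_\alpha}\big).\tag{S2}$$

For the strings $\kappa_{b,j}=-h_b-jc$, $0\le j<m_b$, this sum telescopes to Eq. (6). The imaginary roots must satisfy

$$e^{-2\kappa_\alpha L}\prod_b(\kappa_\alpha-h_b)\prod_{\beta\ne\alpha}\big[(\kappa_\alpha-c)^2-\kappa_\beta^2\big]\prod_l\frac{(\kappa_\alpha-c)^2+k_l^2}{(\kappa_\alpha+c)^2+k_l^2}=\prod_b(\kappa_\alpha+h_b)\prod_{\beta\ne\alpha}\big[(\kappa_\alpha+c)^2-\kappa_\beta^2\big].\tag{S3}$$

Suppose that $\varphi'\ge-L/2$. Following Ref. [16], the left-hand sides $F_j$ of Eq. (5) form the gradient of a function whose Hessian is at least $L/2$. The solution thus exists, is unique, and depends smoothly on the parameters. Moreover, $F_j$ is odd and increasing in $k_j$, and $F_j-F_l$ has the sign of $k_j-k_l$. Hence $0<k_1<\dots<k_M$.

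## S2. Identification of the ground state

The spectrum is discrete and depends continuously on $L,h_1,h_2$. The lowest eigenvalue is simple, by positivity of the ground state, and is therefore analytic in $h_1,h_2$. We repeatedly use the following consequence: an eigenvalue that varies continuously along a path of parameters, and is the lowest at one point, is the lowest on the whole path.

### Repulsive walls

For $h_1,h_2>0$, Eq. (5) is equivalent to

$$Lk_j=\sum_b\arctan\frac{h_b}{k_j}+\sum_{l\ne j}\Big[\arctan\frac c{k_j-k_l}+\arctan\frac c{k_j+k_l}\Big].$$

Multiplying by $k_j$ and summing gives

$$L\sum_jk_j^2\le N(h_1+h_2)+cN(N-1).\tag{S4}$$

As $L\to0$, the eigenvalues of $L^2H$ tend to those of free bosons with Neumann walls, namely $0,\pi^2,\dots$. By Eq. (S4), our solution is the ground state for small $L$. It is therefore the ground state for all $L$.

### Proof of Eq. (3)

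Let $h_1+h_2=-(m-1)c$. Assume first that $-mc<h_1<c$ and $2h_1\notin c\mathbb Z$, so that $h_b+mc>0$ for both walls.

Take $\kappa_j=-h_1-jc$ for $0\le j<m$. These numbers have distinct nonzero squares, and $\kappa_{m-1}=h_2$. Both sides of Eq. (S3) vanish:

- On the right, either $\kappa_0+h_1=0$ or $\kappa_j+c=\kappa_{j-1}$.
- On the left, either $\kappa_{m-1}-h_2=0$ or $\kappa_j-c=\kappa_{j+1}$.

The phase (S2) telescopes to $T_{h_1+mc}+T_{h_2+mc}$. The real roots can thus be chosen as the ground-state roots of $N-m$ bosons between these two repulsive walls.

It follows that the right-hand side of Eq. (3) is an eigenvalue for every $L$. It is $O(1/L)$ as $L\to0$, so it is the lowest eigenvalue for small $L$, and hence for all $L$. Both sides of Eq. (3) are analytic along the line, which removes the restrictions on $h_1$.

### Attractive walls

To treat degenerate parameters at the same time, replace $(h_1,h_2)$ by $(h_1+\delta,h_2+2\delta)$ with $\delta=L^{-5}$. The energy is increasing and concave in each $h_b$, and is $O(N)$, so it changes by $O(N\delta)$. For large $L$ the integers $m_b$ are unchanged. With a constant $\kappa_*>0$ independent of $L$, the shifted parameters satisfy:

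1. $s_b\ge\delta$ for both walls.
2. $c-s_b\ge\kappa_*$ for each attractive wall.
3. $\operatorname{dist}(h_1-h_2,c\mathbb Z)\ge\delta$ if both walls are attractive.

If $m=m_1+m_2$ vanishes, the ground state is already identified. Otherwise, parametrize the imaginary roots by their deviations from exact strings,

$$d_{b,0}=\kappa_{b,0}+h_b,\qquad d_{b,j}=\kappa_{b,j}-\kappa_{b,j-1}+c\quad(1\le j<m_b),$$

and restrict to $\max_\alpha|d_\alpha|\le\delta/L$.

The $\kappa_\alpha$ are then distinct and at least $\kappa_*/2$. All negative subscripts in Eq. (S2) stay away from zero, so $\varphi'\ge-L/2$ for large $L$. The real roots are therefore smooth functions $k(d)$. Their derivatives are bounded by a power of $L$, because the Hessian is at least $L/2$ and every subscript in Eq. (S2) has modulus at least $\delta/2$.

One linear factor on the right-hand side of Eq. (S3) is $d_\alpha$. Each of the others is of one of three kinds:

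- it is positive and bounded away from zero;
- it is close to a nonzero multiple of $c$;
- it is close to $\pm(h_1-h_2)$ modulo $c$, with both walls attractive.

All of them have modulus at least $\delta/2$. Dividing by them, we write Eq. (S3) as

$$d_\alpha=e^{-2\kappa_\alpha L}\,G_\alpha\big(d,k(d)\big).\tag{S5}$$

Each factor in the product over real roots lies in $[0,1]$ and has bounded derivatives. Hence $G_\alpha$ and its first derivatives are bounded by a power of $L$. For large $L$, the right-hand side of Eq. (S5) is thus a contraction of the allowed set of $d$. Its unique fixed point is exponentially small and continuous in $h_1,h_2$, and it gives an eigenvalue.

To identify this eigenvalue, we move the parameters to the line $s_1+s_2=c$, which is the line of Eq. (3). If only wall 1 is attractive, we move $h_2$ to $c-s_1$, and symmetrically for wall 2. If both are attractive, we move at fixed $h_1-h_2$. Conditions 1–3 persist along either path, with $\kappa_*$ at most halved.

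On the line, the left-hand side of Eq. (S3) vanishes at $d=0$. For a root that is not last in its string, this is due to the next root. For the last root, it is due either to the opposite repulsive wall or to the last root of the opposite string. The fixed point is therefore $d=0$.

Up to signs, its imaginary roots form the string used in the proof of Eq. (3), and the real roots have the same phase as there. Its energy is thus the right-hand side of Eq. (3), which is $E_N$. By continuation along the path, the solution is the ground state at the starting point as well.

### Proof of Eq. (4)

It remains to remove the shift. Let $\tilde k_j>0$ be the real ground-state roots for the shifted walls. Let $k_j\ge0$ solve Eq. (5) for the original walls, and let $F_j$ be the left-hand sides of that equation.

The two phases differ by $O(\delta)$, except when $s_b=0$. In that case the constant $T_0=\pi/2$ is replaced by $\pi/2-\arctan(\delta_b/k)$, with $0<\delta_b\le3\delta$. Consequently,

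$$F_j(\tilde k)-F_j(k)=\sum_{b:\,s_b=0}\arctan(\delta_b/\tilde k_j)+O(\delta).$$

Multiply by $\tilde k_j-k_j\le\tilde k_j$ and sum over $j$. The roots are bounded, so the Hessian bound gives

$$\frac L2\sum_j(\tilde k_j-k_j)^2=O(M\delta).$$

By the Cauchy-Schwarz inequality, $\sum_j(\tilde k_j^2-k_j^2)=O(\sqrt{M\delta})=O(L^{-2})$. The string energy changes by $O(\delta)$. This proves Eq. (4).

All bounds are uniform as a repulsive $h_b$ grows. In particular, it enters $G_\alpha$ only through the ratio $(\kappa_\alpha-h_b)/(\kappa_\alpha+h_b)$. At fixed $N$ and $L$, the energy increases to its Dirichlet value as $h_b\to\infty$. Equation (4) therefore also holds for hard walls.

## S3. Differential equation

Let $\Gamma$ solve Eq. (7) with $f=p_c(k-Q)+p_c(k+Q)$. Since $a(\pm Q)=0$, the first derivatives of the equation for $a$ have no boundary terms. Differentiating once more gives

$$a''=-4\pi\rho-a'(Q)\,\Gamma,\qquad \partial_\mu\rho=\rho(Q)\,\frac{dQ}{d\mu}\,\Gamma.$$

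Differentiating $a(Q)=0$ gives $dQ/d\mu=1/v$. Eliminating $\Gamma$, we find

$$v^2\partial_\mu^2a-2\partial_\mu a-\partial_k^2a=0.\tag{S6}$$

Now replace $a$ by zero outside $[-Q,Q]$. Both $v^2\partial_\mu^2a$ and $\partial_k^2a$ acquire the term $-a'(Q)[\delta(k-Q)+\delta(k+Q)]$, so Eq. (S6) holds in the sense of distributions.

Integrating it against $p_y$, which is harmonic in $(k,y)$, gives Eq. (17) for $y>0$. Equation (15) extends it to negative $y$. Integrating against a constant shows that $P(\mu)$ also solves Eq. (17), which is the relation $v^2=2n\,d\mu/dn$.

## S4. Weakly interacting limit

### Approximate solution

With $x=2n\sqrt\gamma$, Eq. (18) gives, up to $O(c^4/x^2)$,

$$q^2=x^2-\frac{2cx}\pi+2e_2c^2+\frac{2e_3c^3}x,\qquad v^2=x^2-\frac{cx}\pi-\frac{e_3c^3}x.\tag{S7}$$

We now set $c=1$. Eliminating $x$ yields $v^2/q^2=1+\sum_{i=1}^3v_iq^{-i}+O(q^{-4})$, where

$$v_1=\frac1\pi,\qquad v_2=\frac3{\pi^2}-\frac13,\qquad v_3=\frac3{\pi^3}-\frac1{6\pi}-\frac{9\zeta(3)}{8\pi^3}.$$

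Equation (17) becomes $\mathcal Du=0$, with

$$\mathcal D=\mathcal L+\Big(\frac{v^2}{q^2}-1\Big)D,\qquad \mathcal L=\partial_q^2-\frac3q\partial_q+\partial_y^2,\qquad D=\partial_q^2-\frac1q\partial_q.$$

Equation (14) at $y=0$ supplies the boundary condition $u(0)-u(1)=\mu$.

Write $q=R\sin t$, $y=R\cos t$, $S=\sin t$, and $C=\cos t$. Define $U=\sum_{r=0}^3u_r$ with $u_r=R^{3-r}f_r(t)$, where

$$\begin{aligned}
f_0&=\tfrac16(1-C)^2(2+C),\qquad f_1=\frac{S-tC}\pi,\\
f_2&=\frac{t^2(1+C^2)-4tSC+4S^2}{2\pi^2}-\frac{(1-C)(3-C)}{12},\\
f_3'&=\frac{\tfrac12t^3S^3+t^2S^2C+tS(2+S^2)+2C(1+S^2)-\tfrac38\zeta(3)C(1+2S^2)}{\pi^3}\\
&\quad-\frac{tS(2+3S^2)+2C(1+S^2)}{12\pi},\qquad f_3(0)=0.
\end{aligned}\tag{S8}$$

Note that $f_r=O(t^{4-r})$, so $u_r=O(q^{4-r}/R)$. Direct differentiation gives $Du_r=R^{1-r}D_r(t)$, with

$$D_0=S^2,\qquad D_1=\frac{SC(C+tS)}\pi,\qquad D_3=O(1/t),$$

$$D_2=\frac{t^2S^2(1-\tfrac32S^2)+tSC(1-2S^2)-S^2(1+S^2)}{\pi^2}+\frac{S^4}4.$$

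One verifies by substitution that

$$f_r''-3\cot t\,f_r'-r(3-r)f_r=-\sum_{i=1}^rv_iS^{-i}D_{r-i},$$

which is the equation $\mathcal Lu_r=-\sum_{i=1}^rv_iq^{-i}Du_{r-i}$. Since $Du_r=O(q^{2-r}/R)$, the uncancelled terms give

$$\mathcal DU=O(q^{-2}R^{-1}).\tag{S9}$$

Near $y=0$, with $\xi=y/q$, we have

$$\begin{aligned}
u_0&=q^3\Big[\tfrac13-\tfrac12\xi+\tfrac12\xi^2-\tfrac13\xi^3+\tfrac18\xi^4+\dots\Big],\\
u_1&=q^2\Big[\tfrac1\pi-\tfrac12\xi+\tfrac3{2\pi}\xi^2-\tfrac14\xi^3+\dots\Big],\\
u_2&=q\Big[\tfrac2{\pi^2}-\tfrac18+\big(\tfrac13-\tfrac3{2\pi}\big)\xi+\big(\tfrac3{2\pi^2}-\tfrac1{48}\big)\xi^2+\dots\Big],\\
u_3&=\tfrac8{3\pi^3}-\tfrac{5\zeta(3)}{8\pi^3}-\tfrac5{24\pi}+\big(\tfrac7{48}-\tfrac3{2\pi^2}\big)\xi+\dots.
\end{aligned}\tag{S10}$$

In $U(0)-U(1)$, the terms of order $q$, $1$, and $1/q$ cancel. Hence

$$U(0)-U(1)=\mu+O(q^{-2}).\tag{S11}$$

### Error bound

Let $w=u-U$ on the domain $q\ge q_0$, $y\ge0$, with $q_0$ large. From Eq. (13), $u\le2P/y$, so $w=O(1/R)$ when $q$ is bounded.

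The norm of the kernel gives $a\le\mu/[1-(2/\pi)\arctan Q]$. Also $Q=O(q)$, because $dQ/d\mu=1/v$. Thus $w=O(q^3)$ uniformly in $y$, whereas $P\sim q^4/16$.

Introduce the comparison function

$$Y=R^{-1/2}\Big[S^{1/2}+16S^2+\tfrac12(1-C)\Big].$$

It satisfies $q^{1/2}/R\le Y\le18q^{-1/2}$ and

$$\mathcal LY=R^{-5/2}\Big[S^{-3/2}\big(3S^2-\tfrac74\big)+60S^2-64+\tfrac18(7-15C)\Big]\le-\frac{7}{4q^{3/2}R}.$$

Moreover, $DY=O(q^{-3/2}/R)$ and $Y(q,0)-Y(q,1)=\tfrac12q^{-3/2}+O(q^{-5/2})$. For sufficiently large $q_0$ we therefore have

$$\mathcal DY\le-\frac1{q^{3/2}R},\qquad Y(q,0)-Y(q,1)\ge\frac1{4q^{3/2}}.$$

Consider $Z=\pm w-A_0Y-\eta P$ with $\eta>0$. By Eqs. (S9) and (S11), a constant $A_0$ independent of $\eta$ can be chosen so that:

- $\mathcal DZ>0$ in the interior, which excludes an interior maximum;
- $Z(q,0)<Z(q,1)$, which excludes a maximum at $y=0$;
- $Z<0$ at $q=q_0$.

The estimates on $w$ also make $Z$ negative outside a bounded set. Hence $Z\le0$. Letting $\eta\to0$ gives $|w|\le A_0Y=O(q^{-1/2})$.

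Restoring $c$, the error is $O(c^{5/2}q^{-1/2})=O(n^2\gamma^{9/4})$, which proves Eq. (19). For hard walls, Eqs. (16) and (S10) give

$$E_B=\frac{q^3}{3c}+\Big(\frac1\pi-\frac18\Big)q^2+\Big(\frac2{\pi^2}-\frac3{16}\Big)cq+\Big(\frac1{16}-\frac{19}{48\pi}+\frac8{3\pi^3}-\frac{5\zeta(3)}{8\pi^3}\Big)c^2+O(n^2\gamma^{9/4}).$$

Substituting $q$ from Eq. (S7) yields Eq. (20).
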